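# Periodic waves of viscous conservation laws: stability without localization and Whitham asymptotics for large phase shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson, Noble, Rodrigues and Zumbrun proved nonlinear stability and Whitham asymptotics for diffusively stable periodic waves of viscous conservation laws, assuming that the perturbation and the phase gradient are small in $L^1\cap H^K$. Under the same spectral hypotheses we prove asymptotic stability for data that are small in $H^1$ only, so that the phase may be unbounded. If the data also belong to $L^1$, with arbitrarily large norm, we obtain diffusive decay rates and convergence to the Whitham system. We also improve the $L^\infty$ error of the modulation ansatz from $t^{-3/4}\log t$ to $t^{-1}$. No entropy is assumed.

## 1. Introduction

### 1.1 Setting

Consider a periodic traveling wave of
$$u_t+f(u)_x=u_{xx},\qquad u\in\mathbb R^n,\quad x\in\mathbb R. \tag{1.1}$$
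After a change of frame and a rescaling, which only modify $f$, the wave is a nonconstant $1$-periodic steady state $\bar U$, with mean $\bar M$. Put $\mathbb T=\mathbb R/\mathbb Z$ and $A=df(\bar U)$. Let $L=\partial(\partial-A)$ on $L^2(\mathbb R)$, and let $L_\xi=(\partial+i\xi)(\partial+i\xi-A)$ on $L^2(\mathbb T)$. We use the hypotheses of [1]:

- **(H1)** $f\in C^4$.
- **(H2)** Up to translation, nearby periodic waves form a $C^4$ family parametrized by mean and period.
- **(D1)** $\sigma(L)\subset\{\Re\lambda<0\}\cup\{0\}$.
- **(D2)** $\Re\,\sigma(L_\xi)\le-\theta\xi^2$ for some $\theta>0$ and all $|\xi|\le\pi$.
- **(D3)** The generalized kernel of $L_0$ has dimension $n+1$.

For small $m=(M,k)\in\mathbb R^n\times\mathbb R$, let $U^m$ be the $1$-periodic profile of the wave with period $1-k$ and mean $\bar M+M/(1-k)$. Let $-\Omega(m)$ be its speed. Then
$$f(U^m)+\Omega(m)U^m-\frac{\partial U^m}{1-k}=\mathcal J(m) \tag{1.2}$$
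is a constant. For small $\xi$, let $\Pi(\xi)$ be the spectral projection of $L_\xi$ for the eigenvalues near $0$. Fix a real functional $\ell_*=\ell_*\Pi(0)$ with $\ell_*\bar U'=1$, and translate the profiles so that $\ell_*(U^m-\bar U)=0$.

In the coordinate $y$ attached to the phase, the Whitham system has flux
$$\mathcal F(m)=\big(\mathcal J(m)-\mathcal J(0)-\Omega(m)\bar M,\ -\Omega(m)\big).$$
Averaging (1.2) shows that $d\mathcal F(0)$ is the Whitham matrix of [1]. The last hypothesis of [1] is:

- **(H3)** The eigenvalues $a_1,\dots,a_{n+1}$ of $d\mathcal F(0)$ are distinct.

As recalled in §2, the $a_j$ are real, and the critical eigenvalues of $L_\xi$ are $\lambda_j(\xi)=-ia_j\xi-b_j\xi^2+O(\xi^3)$ with $b_j>0$. Write $d\mathcal F(0)=S_0\,\mathrm{diag}(a_j)S_0^{-1}$ with $S_0$ real. The second-order Whitham system is
$$\mu_t+\mathcal F(\mu)_y=B\mu_{yy},\qquad B=S_0\,\mathrm{diag}(b_j)S_0^{-1}. \tag{1.3}$$
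Up to cubic terms, this is the form in which the comparison is carried out in [1, §4 and Appendix B.3].

We write the initial data as $u_0(y-h_0(y))=\bar U(y)+v_0(y)$ and set
$$\varepsilon=\|v_0\|_{H^1}+\|h_0'\|_{H^1},\qquad E_0=\varepsilon+\|v_0\|_1+\|h_0'\|_1,\qquad \vartheta_p=\tfrac12\big(1-\tfrac1p\big).$$
Throughout, $\|\cdot\|_p$ is the $L^p(\mathbb R)$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\langle t\rangle=1+t$.

### 1.2 Previous results

To my knowledge, the best results for (1.1) are Theorems 1.10 and 1.12 of Johnson, Noble, Rodrigues and Zumbrun [1], which extend [2]. They require $(v_0,h_0')$ to be **small in $L^1\cap H^K$**, with $K\ge3$ for stability and $K\ge4$ for asymptotics. For $2\le p\le\infty$ they give, in $L^p$:

- decay at rate $t^{-\vartheta_p}$;
- an error $t^{-3/4}\log t$ for the modulation ansatz;
- an error $t^{-\vartheta_p-1/2+\eta}$ between the modulation parameters and a Whitham solution.

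Remark 2.8 of [1] suggests that large phase variations might be tractable when the Whitham system has a convex entropy. Remark 2.1 predicts the rate $t^{-\vartheta_p-1/2+\eta}$ for the ansatz.

For reaction–diffusion systems, Iyer and Sandstede [3] treated large phase offsets, and de Rijk [4] treated bounded perturbations. Alexopoulos and de Rijk [5] treated large bounded phases, with ansatz error $t^{-1}\log t$. In those works the modulation equation is scalar. Unbounded phases are allowed for two-dimensional patterns in [6, 7], under the assumption that $\Delta h_0$ is small in $L^1$. For KdV, Bukieda and de Rijk [8] obtain modulational stability in Sobolev spaces from a conserved energy.

For one-dimensional conservation laws, integrability of $h_0'$ is already critical for Duhamel iteration, as explained in the introduction of [7].

### 1.3 New results

Assume (H1)–(H3) and (D1)–(D3). There is $\varepsilon_0>0$, depending only on $f$ and $\bar U$, such that the following three theorems hold whenever $\varepsilon\le\varepsilon_0$.

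**Theorem 1 (no localization).** *The solution $u$ is global. There is a phase $\psi$ with $\psi(\cdot,0)=h_0$ such that $v(y,t)=u(y-\psi(y,t),t)-\bar U(y)$ satisfies*
$$\|v(t)\|_{H^1}+\|\psi_y(t)\|_{H^1}+\|\psi_t(t)\|\le C\varepsilon\qquad(t\ge0).$$
*The left-hand side tends to $0$ as $t\to\infty$.*

**Theorem 2 (arbitrary $L^1$ size).** *Let $E_*$ be any positive number and suppose $E_0\le E_*$. There is a function $M(y,t)$ such that, for $t\ge1$ and $2\le p\le\infty$, with $C=C(E_*)$,*
$$\|(v,M,\psi_y,\psi_t)(t)\|_p\le CE_0t^{-\vartheta_p},\qquad \|\psi(t)-h_0(-\infty)\|_\infty\le CE_0,$$
$$\big\|u(\cdot-\psi(\cdot,t),t)-U^{(M,\psi_y)(\cdot,t)}(\cdot)\big\|_p\le CE_0t^{-\vartheta_p-1/2}. \tag{1.4}$$

**Theorem 3 (Whitham asymptotics).** *Suppose $E_0\le E_*$. System (1.3) has a global solution $\mu$ with initial value*
$$m^0=\big((1-h_0')v_0-(\bar U-\bar M)h_0',\ h_0'\big).$$
*Let $\psi_W=h_0+\int_0^t\big(\Omega(\mu)+(B\mu_y)_{n+1}\big)ds$. For $\eta>0$, $t\ge1$ and $2\le p\le\infty$,*
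$$t^{1/2}\|(M,\psi_y)(t)-\mu(t)\|_p+\|\psi(t)-\psi_W(t)\|_p\le C(E_*,\eta)E_0t^{-\vartheta_p+\eta}. \tag{1.5}$$

The first component of $m^0$ is the exact excess mass density $(1-h_0')(\bar U+v_0-\bar M)-(\bar U-\bar M)$. It agrees with the prescription of [1] to first order in the data.

Theorem 1 allows unbounded phases, such as small multiples of $(1+y^2)^{\gamma/2}$ with $0<\gamma<1/2$. Theorems 2 and 3 allow every phase offset: take $h_0(y)=h(\delta y)$ with $h'\in C_c^\infty$ and $\delta$ small. Thus large phase variations require no entropy. Estimate (1.4) proves the rate predicted in [1, Remark 2.1], with $\eta=0$. We do not treat data with different wavenumbers at $\pm\infty$.

**Method.** The quadratic terms are supercritical in $L^2$. However, the self-interaction of a characteristic field cancels in the energy identity. We control all other interactions by a Glimm-type functional of the energy densities.

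This idea descends from Glimm [9], its viscous version in [10], and interaction Morawetz estimates [11]. The change of variables comes from [2, 12], the mode filters from [13], and the rescaling of the Jordan block from [1]. The gain from transversal interactions goes back to Liu [14]. The Hopf–Cole transform was used for wave trains in [3, 4].

## 2. Reduction

### 2.1 The perturbation equation

Put $k=\psi_y$, $\omega=\psi_t$ and $W=\bar U+v$. In the coordinate $y$, (1.1) reads
$$\partial_t\big((1-k)W\big)+\partial\Big(f(W)+\omega W-\frac{\partial W}{1-k}\Big)=0.$$
For $V=(1-k)v$ this is equivalent to
$$V_t=LV+\partial(k\bar U')-\omega\bar U'+\partial N,\qquad k_t=\partial\omega, \tag{2.1}$$
where
$$N=\frac{\bar U'+\partial v}{1-k}-(1+k)\bar U'-\partial V-\big[f(\bar U+v)-f(\bar U)-AV\big]-\omega v.$$
With $\mathbf x=(V,k,\partial V,\partial k,\omega)$, Taylor's formula gives
$$N=\mathcal N(y,V,k)\big[(V,k),\mathbf x\big]. \tag{2.2}$$
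Here $\mathcal N$ is $C^2$, is periodic in $y$, and takes values in bilinear maps.

### 2.2 Critical modes

Let $dU=d_mU^m|_{m=0}$. Differentiating (1.2) gives
$$L_0\,dU\,m+k\bar U''=(d\Omega(0)m)\,\bar U'. \tag{2.3}$$
Hence $(\partial_{M_1}U,\dots,\partial_{M_n}U,\bar U')$ is a basis of $\operatorname{Ran}\Pi(0)$. Its dual basis is $\ell(0)g=(\int_{\mathbb T}g,\ \ell_*g)$.

Set $\ell(\xi)=\ell(0)\Pi(\xi)$. Let $\mathbf q(\xi)=(\mathbf q_1,\dots,\mathbf q_{n+1})$ be the basis of $\operatorname{Ran}\Pi(\xi)$ with $\ell(0)\mathbf q(\xi)=\mathrm{Id}$. Both $\mathbf q(\xi)$ and the kernel of $\ell(\xi)$ are analytic with values in $H^2(\mathbb T)$. With $\Lambda=\ell(0)L_\xi\mathbf q$ we have
$$\Pi=\mathbf q\ell,\qquad L_\xi\mathbf q=\mathbf q\Lambda,\qquad \ell L_\xi=\Lambda\ell.$$

For $i\le n$ we have $\Lambda_{il}=i\xi\int_{\mathbb T}((i\xi-A)\mathbf q_l)_i=O(\xi)$. This is $O(\xi^2)$ when $l=n+1$, because $A\bar U'=\bar U''$. Also $\Lambda_{n+1,n+1}=O(\xi)$.

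Let $\Theta=\mathrm{diag}(1,\dots,1,i\xi)$. The relations
$$\Theta\Lambda\Theta^{-1}=-i\xi\mathcal A(\xi),\qquad \Theta\ell(\xi)(\partial+i\xi)=i\xi\,\mathcal C(\xi),\qquad \mathbf q_{n+1}=\bar U'+i\xi\mathbf q^\flat$$
therefore define analytic families of matrices $\mathcal A$, of bounded maps $\mathcal C:L^2(\mathbb T)\to\mathbb C^{n+1}$, and of functions $\mathbf q^\flat$. For $\mathcal C$ we used $\Theta(0)\ell(0)\partial=0$.

Put $\Phi(\xi)=(\mathbf q_1,\dots,\mathbf q_n,\mathbf q^\flat)$. Then $\mathbf q\Theta^{-1}m=\Phi m+(i\xi)^{-1}m_{n+1}\bar U'$. Since $L_\xi\bar U'=i\xi(\partial+i\xi)\bar U'$, it follows that
$$\begin{aligned}
-i\xi\Phi\mathcal Am&=L_\xi\Phi m+(\partial+i\xi)(m_{n+1}\bar U')+(\mathcal Am)_{n+1}\bar U',\\
\Pi(\xi)(\partial+i\xi)g&=i\xi\Phi\mathcal Cg+(\mathcal Cg)_{n+1}\bar U'.
\end{aligned} \tag{2.4}$$

For $m\in\mathbb R^{n+1}$ define the periodic functions
$$\mathbf x^0m=\big(dU\,m,\ m_{n+1},\ \partial(dU)m,\ 0,\ d\Omega(0)m\big),\qquad N_2[m]=\mathcal N(y,0)\big[(dU\,m,m_{n+1}),\mathbf x^0m\big].$$

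**Lemma 4.** *We have $\Phi(0)=dU$, $\mathcal A(0)=d\mathcal F(0)$ and $\mathcal C(0)N_2[m]=-\frac12d^2\mathcal F(0)(m,m)$.*

*Proof.* By (2.3) and (2.4), $L_0(\Phi(0)-dU)m$ is a multiple of $\bar U'$. So $(\Phi(0)-dU)m$ lies in $\operatorname{Ran}\Pi(0)$. It is annihilated by $\ell(0)$, because $\ell(0)\mathbf q^\flat=0$. Hence it vanishes.

Next we have
$$\Theta\ell(\xi)\bar U'=i\xi\mathbf e_{n+1}+O(\xi^2),\qquad \mathcal C(\xi)(\partial+i\xi-A)=-\mathcal A\Theta\ell(\xi).$$
Apply the second identity to a general $g$, and also to $\bar U'$. Together with the definition of $\mathcal C$, this gives, for constant $c\in\mathbb R^n$,
$$\mathcal C(0)c=(c,0),\qquad \mathcal C(0)(\bar U-\bar M)=\mathbf e_{n+1},$$
$$\mathcal C(0)\bar U'=-\mathcal A(0)\mathbf e_{n+1},\qquad \mathcal C(0)(\partial-A)g=-\mathcal A(0)\Big(\int_{\mathbb T}g,0\Big).$$

Now evaluate $N$ on an exact wave: $V^m=(1-k)(U^m-\bar U)$ and $\omega=\Omega(m)$. By (1.2) the result is
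$$N^m=-(\mathcal F_1,\dots,\mathcal F_n)(m)+\Omega(m)(\bar U-\bar M)-k\bar U'-(\partial-A)V^m.$$
Since $\int_{\mathbb T}V^m=M$, we obtain
$$\mathcal C(0)N^m=\mathcal A(0)m-\mathcal F(m).$$
As $N^m=N_2[m]+O(|m|^3)$, the remaining claims follow. ∎

By (H3), an analytic matrix $S(\xi)$ with $S(0)=S_0$ diagonalizes $-i\xi\mathcal A(\xi)$. Condition (D2), used for both signs of $\xi$, makes the $a_j$ real. All our symbols may be chosen with $s(-\xi)=\overline{s(\xi)}$. Thus the eigenvalues are
$$\lambda_j(\xi)=-ia_j\xi-b_j\xi^2+(i\xi)^3\sigma_j(\xi),\qquad b_j\ge\theta,$$
with $\sigma_j$ analytic. Fix a small $\xi_0\le1$ such that $|\xi\sigma_j(\xi)|\le b_j/2$ on $I=[-\xi_0,\xi_0]$.

### 2.3 Multipliers

Write $g(y)=\int e^{i\xi y}\hat g(\xi)\,d\xi$, and let $\check g(\xi,y)=\sum_{l\in\mathbb Z}e^{2\pi ily}\hat g(\xi+2\pi l)$ be the Bloch transform. Put $D=-i\partial$ and $P=1_I(D)$. Each symbol above, cut off to $I$, defines a real operator denoted by the same letter. For example,
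$$(\Phi m)^\vee=1_I\Phi(\xi)\hat m,\qquad \widehat{\mathcal Cg}=1_I\,\mathcal C(\xi)\check g(\xi).$$

A Fourier multiplier of bounded variation is bounded on $L^q$ for $1<q<\infty$, with norm at most $C_q$ times its supremum plus its variation. Indeed, it is a superposition of half-line projections, to which M. Riesz's theorem applies.

The same argument bounds $\mathcal C$ on $L^q$. If $c(\xi,y)$ is its kernel, then
$$\mathcal Cg=P\big(c(-\xi_0,\cdot)g\big)+\int_I1_{[s,\xi_0]}(D)\big(\partial_\xi c(s,\cdot)g\big)\,ds.$$
For bounded periodic $\phi$ we have $(\phi Pg)^\vee=\phi\,\widehat{Pg}$. Also $\|(1-P)g\|_q\lesssim\|\partial g\|_q$. Therefore
$$\|\mathcal C(\phi g)-(\mathcal C(0)\phi)Pg\|_q\lesssim_q\|\partial g\|_q. \tag{2.5}$$

Finally, (D1)–(D3) give a uniform spectral gap on the range of $1-1_I\Pi(\xi)$. Standard analytic semigroup theory then shows that $\mathcal S_\xi(t)=e^{tL_\xi}(1-1_I\Pi(\xi))$ satisfies, uniformly in $\xi$,
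$$\|\mathcal S_\xi(t)\|_{L^2(\mathbb T)\to L^2(\mathbb T)}\lesssim e^{-ct},\qquad \|\mathcal S_\xi(t)(\partial+i\xi)\|_{L^2(\mathbb T)\to L^\infty(\mathbb T)}\lesssim t^{-3/4}e^{-ct}. \tag{2.6}$$

### 2.4 The reduced system

For $m\in PL^2$, $z\in H^1\cap\ker\Pi$ and scalar $\rho\in H^2$, set
$$V=\Phi m+z-\rho\bar U',\qquad k=m_{n+1}+\partial\rho,\qquad \omega=-(\mathcal Am)_{n+1}+\partial^2\rho-\rho. \tag{2.7}$$
We solve
$$m_t=\partial(-\mathcal Am+\mathcal CN),\qquad z_t=Lz+(1-\Pi)\partial N,\qquad \rho_t=\partial^2\rho-\rho-(\mathcal CN)_{n+1}. \tag{2.8}$$
By (2.4) and the identity $L(\rho\bar U')=\partial(\bar U'\partial\rho)$, equations (2.7)–(2.8) imply (2.1).

*Initial data.* Let $k_0=h_0'$ and $V_0=(1-k_0)v_0$. Put $\rho^h=(1-P)\rho(0)=\partial^{-1}(1-P)k_0$. For $\xi\in I$, determine $(\hat m,\hat\rho)$ at time $0$ from
$$\ell(\xi)\big(\Phi(\xi)\hat m-\hat\rho\,\bar U'\big)=\ell(\xi)(V_0+\rho^h\bar U')^\vee,\qquad \hat m_{n+1}+i\xi\hat\rho=\hat k_0.$$
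At $\xi=0$ the left-hand sides are $(\hat m_1,\dots,\hat m_n,-\hat\rho)$ and $\hat m_{n+1}$. So this system is invertible on $I$ if $\xi_0$ was chosen small. Then $z(0)=V_0-\Phi m(0)+\rho(0)\bar U'$ lies in $\ker\Pi$, and $(m,z,\rho)(0)$ has size $O(\varepsilon)$.

Expanding the solution at $\xi=0$ gives $m(0)=P(V_0+\rho^h\bar U',k_0)+\partial Pg$, with $\|g\|_q\lesssim_q\|(v_0,k_0)\|_q$. Moreover
$$P(\rho^h\bar U')=\partial P\big(\rho^h(\bar U-\bar M)\big)-P\big(k_0(\bar U-\bar M)\big).$$
Define $w=S(D)^{-1}m$ and $w^0=S_0^{-1}m^0$. We conclude that
$$w(0)=w^0+\partial g^0,\qquad \|g^0\|_{W^{1,q}}\lesssim_q\|(v_0,h_0')\|_q\quad(1<q\le2). \tag{2.9}$$

## 3. A common framework

Set $\Gamma(w,w)=\frac12S_0^{-1}d^2\mathcal F(0)(S_0w,S_0w)$. For real $w\in PL^2$ and a number $Z\ge0$, write
$$X_\nu=\|\partial^\nu w\|,\qquad \alpha=(X_0X_1)^{1/2},\qquad X=X_0+Z,\qquad r=(\alpha+Z)(X_1+Z)+X_0^2X_1.$$
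Then $X_2\le X_1\le\alpha\le X_0$ and $\|w\|_\infty\le\|\hat w\|_1\lesssim\alpha$. If $X\le1$, then $r\lesssim X_0X_1+Z^2$.

Call $(w(t),Z(t))$ **admissible** if $X(0)\lesssim\varepsilon$, (2.9) holds, $X$ stays below a small fixed constant, and
$$\partial_tw_j=\lambda_j(D)w_j-\partial P\Gamma_j(w,w)+\partial R_j,\qquad R=PR, \tag{A1}$$
$$\|R\|\lesssim r,\qquad \|R\|_q\lesssim_qX(X_1+Z)+X^2\alpha\quad(1<q<2), \tag{A2}$$
$$(Z^2)'+cZ^2\le CX_0^3X_1. \tag{A3}$$
In (A1) we also allow $\sigma_j$ to be replaced by $0$.

**Lemma 5.** *Small solutions of (2.8), and small solutions of (1.3) with initial value $m^0$, give admissible pairs. For both systems, small data give a solution on a unit time interval, of size comparable to the data.*

*Proof.* For (2.8), let
$$Z^2=\|z\|_{H^1}^2+C_1\int_0^\infty\|e^{\tau L}z\|^2d\tau+\|\rho\|_{H^2}^2,\qquad Z_+=\|z\|_{H^2}+\|\rho\|_{H^3}.$$
By (2.6), $Z\simeq\|z\|_{H^1}+\|\rho\|_{H^2}$. Along the linear flow the integral has derivative $-\|z\|^2$. So for large $C_1$ the usual energy estimates give
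$$(Z^2)'+cZ_+^2\le C\|N\|_{H^1}^2.$$

From (2.7),
$$\|(V,k)\|_\infty\lesssim\alpha+Z,\quad \|\partial(V,k)\|_\infty\lesssim\alpha+Z_+,\quad \|\mathbf x\|\lesssim X,\quad \|\mathbf x\|_{H^1}\lesssim X_0+Z_+.$$
By (2.2), $\|N\|_{H^1}\lesssim\alpha X_0+XZ_+$. This proves (A3).

The same product estimates, applied to differences, give local existence by contraction in the space
$$m\in C_t(PL^2),\qquad z\in C_tH^1\cap L^2_tH^2,\qquad \rho\in C_tH^2\cap L^2_tH^3.$$

By Lemma 4, $\|\mathbf x-\mathbf x^0S_0w\|\lesssim X_1+Z$. Hence $N_3=N-N_2[S_0w]$ satisfies
$$\|N_3\|\lesssim(\alpha+Z)(X_1+Z)+(\alpha+Z)^2X\lesssim r,\qquad \|N_3\|_1\lesssim X(X_1+Z)+X^2\alpha. \tag{3.1}$$
Put $R=S(D)^{-1}\mathcal CN+P\Gamma(w,w)$. Then (A1) holds. By (2.5) and Lemma 4,
$$\|R\|_q\lesssim\|N_3\|_q+\big\||w||\partial w|\big\|_q\qquad(1<q\le2),$$
which gives (A2).

For (1.3), local existence in $H^1$ is standard. Put $\tilde\mu=S_0^{-1}\mu$, $w=P\tilde\mu$ and $Z=\|(1-P)\tilde\mu\|_{H^1}$. The nonlinear part $\tilde{\mathcal F}$ of the flux of $\tilde\mu$ satisfies
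$$|\tilde{\mathcal F}-\Gamma(w,w)|\lesssim(|w|+|\tilde\mu|)\,|(1-P)\tilde\mu|+|w|^3,\qquad \|\tilde{\mathcal F}\|_{H^1}\lesssim(\alpha+Z)X.$$
The first bound gives (A1) and (A2), with $\sigma_j=0$. It also gives
$$\|(1-P)\tilde{\mathcal F}\|\lesssim r. \tag{3.2}$$
The second bound and the $H^1$ energy estimate for $(1-P)\tilde\mu$ give (A3). Finally, (2.9) holds with $g^0=-\partial^{-1}(1-P)w^0$. ∎

Let $\mathcal H_j=\partial_t+a_j\partial-b_j\partial^2$. Equation (A1) can be written
$$\mathcal H_jw_j+\partial\Gamma_j(w,w)=\partial G_j,\qquad G_j=\sigma_j(D)\partial^2w_j+(1-P)\Gamma_j(w,w)+R_j. \tag{3.3}$$
The last two terms of $G_j$ are $O(r)$ in $L^2$.

Split $\Gamma_j(w,w)=\sum_l\gamma_{jl}w_l^2+\Gamma_j^\times$, where $\Gamma_j^\times$ contains the products $w_iw_l$ with $i\ne l$. Set
$$G_j^\times=G_j-\Gamma_j^\times,\qquad \mathcal I^2=\sum_{i<l}\|w_iw_l\|^2,\qquad \mathcal D=X_1^2+\mathcal I^2+Z^4.$$
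Then
$$\|G_j^\times\|\lesssim X_2+\mathcal I+X_0X_1+Z^2\lesssim\mathcal D^{1/2}. \tag{3.4}$$
Multiplying (3.3) by $2w_j$ gives the balance law
$$(\partial_t+a_j\partial)w_j^2=\partial J_j+\Sigma_j, \tag{3.5}$$
where
$$J_j=2w_j(b_j\partial w_j+G_j^\times)-\tfrac43\gamma_{jj}w_j^3,$$
$$\Sigma_j=-2b_j(\partial w_j)^2-2G_j^\times\partial w_j-4\sum_{l\ne j}\gamma_{jl}w_jw_l\partial w_l.$$
In particular $\|\Sigma_j\|_1\lesssim\mathcal D$.

## 4. Stability without localization

**Proposition 6.** *For an admissible pair there is a functional $\mathcal E\simeq X_0^2+Z^4$ with*
$$\mathcal E'+c\mathcal D\le0. \tag{4.1}$$
*For $t\ge T$,*
$$X(t)\lesssim X(T),\qquad \int_T^t\mathcal D\lesssim X(T)^2,\qquad \int_T^t(\mathcal I^2+X_0^2X_1^2+Z^4)\lesssim X(T)^4. \tag{4.2}$$
*If the pair is global, then $X(t)\to0$ and*
$$\int_{2T}^\infty X_2^2\lesssim\varepsilon^2\langle T\rangle^{-1}+X(T)^4. \tag{4.3}$$

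*Proof.* Integrate (3.5) and use $\|\sigma_j(D)\partial^2w_j\|\le\frac12b_j\|\partial w_j\|$. For small $X$ this gives
$$(X_0^2)'+cX_1^2\le C(\mathcal I^2+Z^4). \tag{4.4}$$

Define the interaction functional
$$Q=\sum_{a_i>a_l}\iint_{y<y'}w_i(y)^2w_l(y')^2\,dy\,dy',\qquad 0\le Q\le X_0^4.$$
By (3.5),
$$Q'=\sum_{a_i>a_l}\Big[-(a_i-a_l)\|w_iw_l\|^2+\int(w_l^2J_i-w_i^2J_l)\Big]+O(X_0^2\mathcal D).$$
Every term of $J_i$ contains the factor $w_i$. So for $i\ne l$,
$$\int w_l^2|J_i|\lesssim\|w\|_\infty\,\mathcal I\,\big(X_1+\|G_i^\times\|+\mathcal I\big)\lesssim X_0\,\mathcal I\,\mathcal D^{1/2}.$$
By (H3) and Young's inequality, $Q'+c\mathcal I^2\le CX_0^2\mathcal D$.

From (A3) we get $(Z^4)'+cZ^4\le CX_0^6X_1^2$. For small $X$ it follows that
$$(Q+Z^4)'+c(\mathcal I^2+Z^4)\le CX_0^2X_1^2. \tag{4.5}$$
Take $\mathcal E=X_0^2+C_2(Q+Z^4)$ with $C_2$ large. Then (4.4) and (4.5) give (4.1). By (A3) again,
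$$Z(t)\lesssim e^{-c(t-T)}Z(T)+\mathcal E(T). \tag{4.6}$$
Integrating (4.1) and then (4.5) yields (4.2).

The energy estimate for $\partial w$ in (A1), with $\|\partial R\|\le\|R\|$, gives
$$(X_1^2)'+cX_2^2\le Cr^2. \tag{4.7}$$
By (4.2), $\int_T^\infty r^2\lesssim X(T)^4$. For $T\ge1$, integrate (4.7) from a time in $[T,2T]$ at which $X_1^2\lesssim\varepsilon^2/T$. This gives (4.3). For $T\le1$, use $X_2\le X_1$.

Since $X_1^2$ and $r^2$ are integrable, (4.7) also shows that $X_1\to0$. Hence $\|w\|_\infty\to0$, and $Z\to0$ by (A3).

It remains to show that $X_0\to0$. For $\delta>0$ let $\Psi_\delta(s)=2\delta(\sqrt{\delta^2+s^2}-\delta)$. Uniformly in $\delta$,
$$\Psi_\delta\simeq\min(s^2,\delta|s|),\qquad |\Psi_\delta'|\le2\min(|s|,\delta),\qquad 0\le\Psi_\delta''\le2.$$
If $\mathcal H_j\phi+\gamma\partial(\phi^2)=\partial\mathsf G+\mathsf S$, the Burgers term integrates to zero against $\Psi_\delta'(\phi)$. Therefore
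$$\frac d{dt}\int\Psi_\delta(\phi)\le C\|\mathsf G\|^2+\int\Psi_\delta'(\phi)\mathsf S. \tag{4.8}$$

Apply this with $\phi=w_j$, $\mathsf G=G_j^\times$ and $\mathsf S=-\sum_{l\ne j}\gamma_{jl}\partial(w_l^2)$. The right-hand side is $O(\mathcal D)$. Since $\|w(t)\|_\infty\le\delta$ for large $t$,
$$\limsup_{t\to\infty}\|w_j(t)\|^2\lesssim\int\Psi_\delta(w_j(T))+\int_T^\infty\mathcal D.$$
Let $\delta\to0$, using dominated convergence, and then let $T\to\infty$. ∎

**Proof of Theorem 1.** By Lemma 5 and (4.2), the solutions of (2.8) and (1.3) are global when $\varepsilon_0$ is small. They satisfy $X\lesssim\varepsilon$ and $X\to0$.

Set $\psi=h_0+\int_0^t\omega$. Then $\psi_y=k$ is uniformly small, so $y\mapsto y-\psi$ is invertible. For $t>0$, $\psi$ is $C^1$ in time and smooth in space, because $\rho$ is a heat flow plus a band-limited function.

By §2.1, the formula $u(y-\psi,t)=\bar U+V/(1-k)$ defines a bounded weak solution of (1.1) with initial value $u_0$. Such a solution is unique, and it is classical for $t>0$. By (2.7), the norms in Theorem 1 are $O(X)$. ∎

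## 5. Decay for data of arbitrary $L^1$ size

Let $(w,Z)$ be a global admissible pair with $0<E_0<\infty$. The constant in the next lemma does not depend on $E_0$, $\beta$, $K$ or $T$.

**Lemma 7.** *Let $0<\beta\le1/5$ and $T\ge1$. Suppose that $X(s)\le K\langle s\rangle^{-\beta}$ on $[0,T]$. Put*
$$\varrho(s)=K^2\langle s\rangle^{-2\beta}+\varepsilon\langle s\rangle^{-2/5},\qquad \mathcal M=E_0+K^4\int_0^T\langle s\rangle^{-1/2-4\beta}ds.$$
*Then $X(t)\le C\big(\mathcal Mt^{-1/4}+\varrho(T)\big)$ for $t\ge4T$.*

*Proof.* *Step 1: a normal form.* Let
$$w_j^\sharp=w_j+\sum_{l\ne j}d_{jl}w_l^2,\qquad d_{jl}=\frac{\gamma_{jl}}{a_j-a_l}.$$
Then $\|w^\sharp\|\simeq X_0$ and $\|w^\sharp\|_\infty\lesssim\alpha$. By (3.3) and (3.5),
$$\mathcal H_jw_j^\sharp+\gamma_{jj}\partial\big((w_j^\sharp)^2\big)=\partial\mathsf G+\mathsf S,$$
where $\mathsf S=\sum_{l\ne j}d_{jl}\Sigma_l$ and
$$\mathsf G=G_j^\times+\gamma_{jj}\big((w_j^\sharp)^2-w_j^2\big)+\sum_{l\ne j}d_{jl}\big(J_l-b_j\partial(w_l^2)\big).$$
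The function $\mathsf G$ obeys the first bound in (3.4). So (4.2) and (4.3) give, for $s\le T$,
$$\int_0^\infty\|\mathsf S\|_1\lesssim\varepsilon^2,\qquad \Big(\int_s^\infty\|\mathsf G\|^2\Big)^{1/2}\lesssim X(s/2)^2+\varepsilon\langle s\rangle^{-1/2}\lesssim\varrho(s). \tag{5.1}$$

*Step 2: an $L^1+L^2$ splitting.* Solve $\mathcal H_jg=\mathsf G$ with $g(0)=g_j^0$, and put $\zeta=\partial g$. We claim that for $s\le T$,
$$\|g(s)\|\lesssim\langle s\rangle^{1/2}\varrho(s),\qquad \|\zeta(s)\|^2+\int_s^\infty\|\partial\zeta\|^2\lesssim\varrho(s)^2. \tag{5.2}$$
The first bound follows from $\|g(s)\|\lesssim\varepsilon+\int_0^s\|\mathsf G\|$ and Cauchy–Schwarz on dyadic intervals. For the second, use the energy inequality for $\zeta$. When $s\ge1$, restart at time $s/2$ and bound the homogeneous part by $Cs^{-1/2}\|g(s/2)\|$.

The difference $\phi=w_j^\sharp-\zeta$ satisfies
$$\mathcal H_j\phi+\gamma_{jj}\partial\big((\phi+2\zeta)\phi\big)=\mathsf S-\gamma_{jj}\partial(\zeta^2).$$
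By (2.9), $\|\phi(0)\|_1\lesssim E_0$. A scalar drift–diffusion equation in divergence form contracts $L^1$. Using (5.2) on dyadic intervals, we get
$$\sup_{s\le T}\|\phi(s)\|_1\lesssim E_0+\int_0^T\|\zeta\|\,\|\partial\zeta\|\lesssim E_0+\int_0^T\langle s\rangle^{-1/2}\varrho(s)^2ds\lesssim\mathcal M. \tag{5.3}$$

*Step 3: a Nash-type inequality.* Apply (4.8) to $w_j^\sharp$ on $[T,t]$. By (5.1)–(5.3), for every $\delta>0$,
$$\int\Psi_\delta(w_j^\sharp(t))\lesssim\delta\mathcal M+\varrho(T)^2.$$
Choosing $\delta=\|w^\sharp(t)\|_\infty$ gives
$$X_0^2\lesssim\mathcal M(X_0X_1)^{1/2}+\varrho(T)^2.$$
By Young's inequality, and since $Z^2\lesssim\varepsilon\le\mathcal M$,
$$\mathcal E\le C\mathcal M^{4/3}\mathcal D^{1/3}+C\varrho(T)^2\qquad(t\ge T).$$

By (4.1), $\mathsf y=(\mathcal E-C\varrho(T)^2)_+$ satisfies $\mathsf y'\le-c\mathcal M^{-4}\mathsf y^3$. Therefore
$$\mathcal E(t)\lesssim\mathcal M^2(t-T)^{-1/2}+\varrho(T)^2.$$
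Finally, bound $Z(t)$ by (4.6), started at time $t/2$. ∎

**Proposition 8.** *Let $E_0\le E_*$ and $1<q<2$. With constants depending on $E_*$ and $q$,*
$$\langle t\rangle^{1/4}X_0+\langle t\rangle^{1/2}\alpha+\langle t\rangle^{3/4}(X_1+Z)+\langle t\rangle^{5/4}r\lesssim E_0, \tag{5.4}$$
$$\|\xi\hat w\|_1+\|G\|_\infty+\|G\|_q\lesssim E_0\langle t\rangle^{-1}. \tag{5.5}$$
*The improper integral $\Xi(y,t)=\int_{-\infty}^yw$ exists, and $\|\Xi\|_\infty\lesssim E_0$. For $l\ne j$,*
$$\sup_y\int_T^\infty w_l(y+a_js,s)^2\,ds\lesssim\langle T\rangle^{-1/2}. \tag{5.6}$$

*Proof.* *Step 1: some algebraic rate.* Let $K\le1$, $\beta\le1/10$ and $t\ge16$. If $X(s)\le K\langle s\rangle^{-\beta}$ on $[0,\sqrt t]$, then Lemma 7 with $T=\sqrt t$ gives
$$X(t)\le C_3\big(E_0\langle t\rangle^{-1/5}+K^2\langle t\rangle^{-\beta}\big). \tag{5.7}$$
Also $X\le C_4\varepsilon$ at all times. Here $C_3,C_4\ge1$ do not depend on $E_*$.

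Require $\varepsilon_0\le1/(4C_3C_4)$, and set $K=\min\{1/(2C_3),\,2C_4E_0\}$. Then $X\le K/2$ at all times, and $E_0/K\le C(E_*)$.

Choose $t_0=t_0(E_*)\ge16$ with $C_3E_0\langle t_0\rangle^{-1/10}\le K/2$. Then choose $\beta=1/(4\nu+6)$, with $\nu\ge1$ an integer, so that $\langle t_0\rangle^\beta\le2$. The bound $X\le K\langle t\rangle^{-\beta}$ holds on $[0,t_0]$. By (5.7) it extends from $[0,T]$ to $[0,T^2]$ whenever $T\ge t_0$. So it holds for all $t$.

*Step 2: the full rate.* From now on constants may depend on $E_*$. Suppose $X\lesssim E_0\langle t\rangle^{-\beta}$ with $\beta\le1/10$. For large $t$, Lemma 7 with $T=\frac14t^{1/(2-8\beta)}$ gives the same bound with exponent $\beta/(1-4\beta)$. Thus $1/\beta$ decreases by $4$.

After $\nu$ steps we reach $\beta=1/6$. Then $\mathcal M\lesssim E_0$ uniformly in $T$, and the choice $T=t/4$ gives $X\lesssim E_0\langle t\rangle^{-1/4}$.

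With $\beta=1/6$, (5.2) and (5.3) also give $\|g\|_\infty+\|\phi\|_1\lesssim E_0$. Since $w_j=\partial g+\phi-\sum_{l\ne j}d_{jl}w_l^2$ and $g\in H^1$, the claims on $\Xi$ follow.

*Step 3: derivatives.* Fix $T$ and let $\mathsf n=1+E_0^{-1}\sup_{t\le T}\langle t\rangle^{3/4}X_1$. On $[0,T]$, (A3) gives $Z^2\lesssim E_0^2\mathsf n\langle t\rangle^{-3/2}$. Hence $r^2\lesssim E_0^2\mathsf n^3\langle t\rangle^{-5/2}$.

Since $X_2\ge X_1^2/X_0$, (4.7) shows that $\mathsf y=X_1^2/E_0^2$ satisfies
$$\mathsf y'+c\langle t\rangle^{1/2}\mathsf y^2\le C\mathsf n^3\langle t\rangle^{-5/2}.$$
For large $C'$, the function $C'\mathsf n^{3/2}\langle t\rangle^{-3/2}$ is a supersolution. Thus $\mathsf n\lesssim\mathsf n^{3/4}$, so $\mathsf n\lesssim1$. This proves (5.4).

*Step 4: proof of (5.5).* Duhamel's formula for (A1) on $[t/2,t]$ and Cauchy–Schwarz in $\xi$ give
$$\|\xi\hat w(t)\|_1\lesssim\langle t\rangle^{-3/4}X_0(t/2)+\int_{t/2}^t\langle t-s\rangle^{-3/4}r(s)\,ds\lesssim E_0\langle t\rangle^{-1}.$$
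Since $G$ is band-limited, $\|G\|_\infty\lesssim\|\xi\hat w\|_1+r$.

For $\nu=2,3$, the symbol $1_I\xi^\nu e^{t(\lambda_j+ia_j\xi)}$ has variation $O(\langle t\rangle^{-\nu/2})$. By §2.3,
$$\begin{aligned}
\|\partial^2w(t)\|_q\lesssim{}&E_0\langle t\rangle^{-1}+\int_0^t\langle t-s\rangle^{-3/2}\|R\|_q\,ds\\
&+\langle t\rangle^{-3/2}\int_0^{t/2}\big\||w|^2\big\|_q\,ds+\int_{t/2}^t\langle t-s\rangle^{-1}\big\||w||\partial w|\big\|_q\,ds.
\end{aligned}$$
By (A2) and (5.4), the three norms under the integrals are bounded by $CE_0$ times $\langle s\rangle^{-1}$, $\langle s\rangle^{-1/2}$ and $\langle s\rangle^{-1-\vartheta_q}$ respectively. So $\|\partial^2w\|_q\lesssim E_0\langle t\rangle^{-1}$. The bound on $\|G\|_q$ now follows from (3.3).

*Step 5: proof of (5.6).* By (3.5),
$$\frac d{ds}\int_{-\infty}^{y+a_js}w_l^2=\big[(a_j-a_l)w_l^2+J_l\big](y+a_js,s)+\int_{-\infty}^{y+a_js}\Sigma_l.$$
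Integrate over $s\ge T$. Use $X_0^2\lesssim\langle s\rangle^{-1/2}$, $\|J_l\|_\infty\lesssim\langle s\rangle^{-3/2}$ and $\int_T^\infty\mathcal D\lesssim\langle T\rangle^{-1/2}$. ∎

**Proof of Theorem 2.** Set $M=(m_1,\dots,m_n)$. By (3.1) and (5.4),
$$\int_{-\pi}^\pi\|\check N(\xi)\|_{L^2(\mathbb T)}\,d\xi\lesssim\|\hat w\|_1^2+\|N_3\|\lesssim E_0\langle t\rangle^{-1}.$$
Duhamel's formula in (2.8), together with (2.6), gives for $t\ge1$
$$\|z\|_\infty+\|\rho\|_{W^{2,\infty}}\lesssim E_0t^{-1}.$$
With (2.7) and (5.4), this proves the bounds on $(v,M,\psi_y,\psi_t)$.

Since $v=V+kv$ and $\Phi(0)=dU$,
$$\bar U+v-U^{(M,k)}=kv+(\Phi m-dU\,m)+z-\rho\bar U'-dU\,(0,\partial\rho)+O(|M|^2+k^2).$$
The term $\Phi m-dU\,m$ is $O(X_1)$ in $L^2$ and $O(\|\xi\hat w\|_1)$ in $L^\infty$. So every term on the right is $O(E_0t^{-3/4})$ in $L^2$ and $O(E_0t^{-1})$ in $L^\infty$. Interpolation gives (1.4).

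Finally, $\psi(t)-h_0\in H^1$, so integrating $k$ from $-\infty$ gives
$$\psi-h_0(-\infty)=\rho+\big[\partial^{-1}(S(D)-S_0)w+S_0\Xi\big]_{n+1}. \tag{5.8}$$
The multiplier $\partial^{-1}(S(D)-S_0)$ is bounded on $I$. Hence (5.8) is $O(E_0)$ in $L^\infty$. ∎

## 6. Comparison with the Whitham system

Because $E_0$ is not small, the quadratic terms cannot be absorbed as in [1]. We remove the self-interactions by a Hopf–Cole transform. We then use (5.6) to show that the other interactions become small at large times.

**Proposition 9.** *Let $w$ and $\tilde w$ come from global admissible pairs with the same $w^0$, and let $E_0\le E_*$. For $\eta>0$, $t\ge1$ and $2\le p\le\infty$,*
$$t^{1/2}\|w-\tilde w\|_p+\|\Xi-\tilde\Xi\|_p\le C(E_*,\eta)E_0t^{-\vartheta_p+\eta}.$$

*Proof.* Fix $q\in(1,2)$ and $\eta\in(0,1/2)$.

*Step 1: Hopf–Cole.* Put $\chi_j(s)=\int_0^se^{-\gamma_{jj}s'/b_j}ds'$ and $\Gamma_j^\circ(w,w)=\Gamma_j(w,w)-\gamma_{jj}w_j^2$. Integrating (3.3) in space gives $\mathcal H_j\Xi_j=G_j-\Gamma_j(w,w)$. Hence
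$$\mathcal H_j\,\chi_j(\Xi_j)=\chi_j'(\Xi_j)\big(G_j-\Gamma_j^\circ(w,w)\big). \tag{6.1}$$
Let
$$\varphi_j=\chi_j(\Xi_j)-\chi_j(\tilde\Xi_j),\qquad Y_j=|\partial\varphi_j|+\langle t\rangle^{-1/2}|\varphi_j|,\qquad c_l=|w_l|+|\tilde w_l|.$$
The functions $\Xi$ and $\tilde\Xi$ are bounded, and $c_l\lesssim\langle t\rangle^{-1/2}$. Therefore
$$Y_j\simeq|w_j-\tilde w_j|+\langle t\rangle^{-1/2}|\Xi_j-\tilde\Xi_j|.$$

Subtract the two equations (6.1), and use $|\Gamma_j^\circ(\tilde w,\tilde w)|\lesssim\langle t\rangle^{-1/2}\sum_{l\ne j}c_l$. This gives
$$|\mathcal H_j\varphi_j|\lesssim|G|+|\tilde G|+\sum_{(i,l)\ne(j,j)}c_lY_i. \tag{6.2}$$
By (2.9), $\|\varphi(0)\|_{W^{1,q}}\lesssim E_0$.

With $b=\max_jb_j$, define
$$\mathcal K_j(\tau,y)=\tau^{-1}e^{-(y-a_j\tau)^2/(8b\tau)},\qquad \mathcal T_{jl}F(t)=\int_0^t\mathcal K_j(t-s)*(c_lF)(s)\,ds,$$
$$[F]_t=\sup_{s\le t}\langle s\rangle^{1/2-\eta}\|F(s)\|_q.$$
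Since $\|\mathcal K_j(\tau)\|_1=C\tau^{-1/2}$, we have $[\mathcal T_{jl}F]_t\lesssim[F]_t$. Duhamel's formula and (5.5) give
$$Y_j\le Y_j^0+C\sum_{(i,l)\ne(j,j)}\mathcal T_{jl}Y_i,\qquad [Y^0]_t\lesssim E_0. \tag{6.3}$$

*Step 2: transversality.* Let $\mathcal T$ be either $\mathcal T_{jl}$ with $l\ne j$, or $\mathcal T_{jj}\mathcal T_{il}$ with $i\ne j$ and $l$ arbitrary. We claim that
$$\langle t\rangle^{1/2-\eta}\|\mathcal TF(t)\|_q\le o(1)\,[F]_t\qquad(t\to\infty), \tag{6.4}$$
uniformly in $F$ and in the data with $E_0\le E_*$.

We may assume $F\ge0$ and $[F]_t=1$. For $0<\sigma<1/4$, let $\mathcal T_{jl}^\sigma$ be $\mathcal T_{jl}$ with the time integral restricted to $[\sigma t,(1-\sigma)t]$. Integrating $(t-s)^{-1/2}\langle s\rangle^{-1+\eta}$ over the omitted times shows that $\mathcal T_{jl}-\mathcal T_{jl}^\sigma$ has norm $O(\sigma^\eta)$ for $[\cdot]_t$. So it suffices to prove (6.4) for the truncated operators, with $\sigma$ fixed.

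For these operators, all times and time differences lie in $[\sigma^2t,t]$. In that range
$$\mathcal K_j(\tau,y)\le C_\sigma t^{-1/2}\mathcal G(y-a_j\tau),\qquad \mathcal G(y)=t^{-1/2}e^{-y^2/(8bt)},$$
and $\|\mathcal G\|_1$ is a constant.

By (5.6), the bound $c_l\lesssim\langle s\rangle^{-1/2}$ and Hölder's inequality, there is $\kappa>0$ such that
$$\sup_y\|c_l(y+a_js,s)\|_{L^d_s(\sigma^2t,t)}\le C_\sigma t^{-1/2+1/d-\kappa}\qquad(l\ne j,\ d\in\{q,q'\}). \tag{6.5}$$
Here $q'$ is the conjugate exponent, and $\kappa=1/(2q')$ works.

For $l\ne j$, Hölder's inequality in $s$ and (6.5) give
$$\begin{aligned}
\|\mathcal T_{jl}^\sigma F(t)\|_q&\le C_\sigma t^{-1/2}\Big\|\int_{\sigma t}^t(c_lF)(\cdot+a_js,s)\,ds\Big\|_q\\
&\le C_\sigma t^{-1/2}\;t^{-1/2+1/q'-\kappa}\;t^{1/q-1/2+\eta}=C_\sigma t^{-1/2+\eta-\kappa}.
\end{aligned}$$

For the composition, note that for $\sigma t\le\tau\le t$ we have $\mathcal T_{il}^\sigma F(y,\tau)\le C_\sigma\Upsilon(y-a_i\tau)$, where
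$$\Upsilon=t^{-1/2}\,\mathcal G*\int_{\sigma^2t}^t(c_lF)(\cdot+a_is,s)\,ds,\qquad \|\Upsilon\|_q\le C_\sigma t^{-1/2+\eta}.$$
Since $i\ne j$, Hölder's inequality in $\tau$, Fubini's theorem and (6.5) with $d=q$ give
$$\|\mathcal T_{jj}^\sigma\mathcal T_{il}^\sigma F(t)\|_q\le C_\sigma t^{-1/2}\int_{\sigma t}^t\|c_j(\cdot+a_i\tau,\tau)\Upsilon\|_q\,d\tau\le C_\sigma t^{-\kappa}\|\Upsilon\|_q.$$
This proves (6.4).

*Step 3: conclusion.* The terms of (6.3) with $l=j$ have $i\ne j$. Substitute (6.3) once more into these terms. By (6.4), there is $t_1=t_1(E_*,q,\eta)$ such that
$$\langle t\rangle^{1/2-\eta}\|Y(t)\|_q\le CE_0+\tfrac12[Y]_t\qquad(t\ge t_1).$$
The right-hand side of (6.1) is $O(E_0)$ in $L^q$. So $[Y]_t$ is finite for every $t$, and $[Y]_{t_1}\lesssim E_0$. It follows that $[Y]_t\lesssim E_0$ for all $t$.

Now (6.2) gives $\|\mathcal H_j\varphi_j\|_q\lesssim E_0\langle t\rangle^{-1+\eta}$. Convolution with $\mathcal K_j(\tau)$ maps $L^q$ to $L^p$ with norm $O(\tau^{-1/2-\vartheta_p+\vartheta_q})$. This is integrable at $\tau=0$ because $q>1$. Duhamel's formula yields
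$$\|Y(t)\|_p\lesssim E_0t^{-1/2-\vartheta_p+\vartheta_q+\eta}\qquad(t\ge1).$$
Since $\vartheta_q+\eta$ can be made arbitrarily small, the proposition follows. ∎

**Proof of Theorem 3.** Global existence of $\mu$ was shown in §4. Let $w$ come from (2.8), and let $\tilde w=PS_0^{-1}\mu$. By (3.2), (5.4) and Duhamel's formula,
$$\|(1-P)\mu\|_p\lesssim E_0t^{-5/4}\qquad(2\le p\le\infty).$$
We have
$$(M,\psi_y)-\mu=S_0(w-\tilde w)+(S(D)-S_0)w+(0,\partial\rho)-(1-P)\mu.$$
The last three terms are $O(E_0t^{-\vartheta_p-1/2})$ in $L^p$.

Since $\partial\psi_W=\mu_{n+1}$ and $\psi_W-h_0\in H^1$, (5.8) gives
$$\psi-\psi_W=\big[S_0(\Xi-\tilde\Xi)+\partial^{-1}(S(D)-S_0)w-\partial^{-1}(1-P)\mu\big]_{n+1}+\rho.$$
Here the last three terms are $O(E_0t^{-\vartheta_p})$ in $L^p$. Proposition 9 bounds the first term in each identity, which proves (1.5). ∎
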